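\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathfrak{f}_{#1}}
\newcommand{\hatx}[1]{\widehat{#1}^{\times}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\kro}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\size}[1]{\Vert #1\Vert}
\DeclareMathOperator{\norm}{\mathcal{N}}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}
\theoremstyle{plain}
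\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Central values below the square-root barrier]
{Computing central values of quadratic twists below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ternary theta series give the central value of a quadratic twist of a Hilbert
newform as a sum over about $X^{1/2}$ lattice points, where $X$ is the norm of
the conductor of the character. We show that a factor of the conductor can be
removed from this sum and absorbed into a table. Under a mild hypothesis on the
newform, this computes the central value exactly in time $X^{2/5+\epsilon}$ for
a positive proportion of the twists, and with a power saving over $X^{1/2}$
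outside a set of arbitrarily small density. The base field is any totally real
field.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Hilbert cuspidal newform over a totally real field $F$, with level
$\id N$, weight $\mathbf 2+2\mbk$ and trivial central character. For
$D\in F^\times$ let $\chi^D$ be the character of $F(\sqrt D)/F$, let $\cond D$
be its conductor, and put
\[
 \size D=\norm(\cond D),\qquad
 \LL(D)=\size D^{1/2}\,L(1/2,g\otimes\chi^D).
\]
The approximate functional equation for $\LL(D)$ has about $\size D$ terms.

Waldspurger \cite{W81} related these numbers to Fourier coefficients in
half-integral weight, and Gross \cite{Gross} wrote the coefficients, for prime
level over $\Q$, as sums over lattice points on ellipsoids. Weight functions
\cite{MRVT} extended the reach of his construction, and Sirolli and Tornar\'ia
\cite{ST} carried it out over totally real fields. Their sums have
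$\size D^{1/2+o(1)}$ terms, because the number of lattice points is essentially
a class number. We know of no published method that finds a single value
$\LL(D)$, for a general $g$, in less time than it takes to list these points.

\medskip

In this article we give such a method for most $D$. We keep the setting of
\cite{ST}. Let $\Sigma_{\id N}$ consist of the infinite places and the primes
dividing $\id N$, let $\varepsilon_g(v)$ be the Atkin--Lehner signs, and fix
$\gamma:\Sigma_{\id N}\to\{\pm1\}$. An element $D$ has \emph{type} $\gamma$ if
$\kro Dv=\gamma(v)$ on $\Sigma_{\id N}$, the value $\kro Dv=0$ being also
allowed at odd $v\parallel\id N$ with $\gamma(v)=\varepsilon_g(v)$. All twists
of type $\gamma$ have the same root number, and we assume that it is $+1$. We
also assume throughout the hypothesis of \cite{ST} on the level: $\id N$ is not
a square when $[F:\Q]$ is odd, and $\id N\neq\OO$ when $\mbk\neq\mathbf0$.

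The main theorem needs one more hypothesis.
\begin{enumerate}[label=\textbf{H2}.,ref=\textbf{H2},leftmargin=*,
                  labelindent=\parindent,topsep=\medskipamount]
\item For some prime $\id p\mid2$ of the coefficient field of $g$, some Hecke
eigenvalue of $g$ at a prime $v\nmid2\id N$ is a $\id p$-adic unit.
\label{hyp:H2}
\end{enumerate}
For an elliptic curve this says that there is no $F$-rational point of order
two.

\begin{mainthm}\label{thm:main}
Assume \ref{hyp:H2}. There are a set $\cP$ of primes of $F$ of density
$\alpha>0$, an element $D_0$ of type $\gamma$ with $\LL(D_0)\neq0$, and an
algorithm which, given $D$ of type $\gamma$, returns the algebraic number
$\LL(D)/\LL(D_0)$ exactly, in time
\[
 \ll\size D^{\epsilon}\,
 \min_{\id m}\left(\frac{\size D^{1/2}}{\norm(\id m)^{1/2}}+\norm(\id m)^2\right).
\]
Here $\id m$ runs over the divisors of $\cond D$ whose prime factors lie in
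$\cP$. Among the characters $\chi^D$ of type $\gamma$ with $\size D\le X$, for
large $X$, this time is
\begin{enumerate}[label=(\alph*)]
\item $O(X^{2/5+\epsilon})$ for a positive proportion, for every $\epsilon>0$;
\item $O(X^{1/2-\delta})$ outside a proportion $O(\delta^\alpha)$, for every
$0<\delta<1/15$.
\end{enumerate}
\end{mainthm}

Since the output is exact, the algorithm decides whether the central value
vanishes. For elliptic curves over $\Q$ it gives the analytic order of the
Tate--Shafarevich group of the twist, and recent work on Goldfeld's conjecture
makes \ref{hyp:H2} unnecessary (Theorem~\ref{thm:Q}).

\begin{rmk}
The result falls short of covering every discriminant. It gains nothing when
$\cond D$ is prime, and the bound in Theorem~\ref{thm:main} is never better than
$\size D^{2/5}$. We have not implemented the algorithm.
\end{rmk}

\bigskip

The closest earlier work is that of Vishe \cite{Vishe}, who used a factorization
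of the modulus and precomputed tables to evaluate twists of a modular form over
$\Q$ by Dirichlet characters modulo $q$. His algorithm takes time
$q^{5/6+o(1)}$ for suitable composite $q$. Hiary \cite{Hiary} obtained savings
for Dirichlet $L$-functions of powerful modulus. The idea of trading a factor of
the modulus for a table comes from these articles. For quadratic characters
Vishe's bound is weaker than the one given by theta series, and our contribution
is to obtain both savings at once.

\bigskip

The method is as follows. The theta series of \cite{ST} depend on an auxiliary
parameter $l$, subject to local conditions recalled in Sect.~\ref{sect:theta};
we call such $l$ \emph{admissible}. They express $\LL(l)\LL(D)$ in terms of a
sum $S(l,D)$ over about $(\size l\,\size D)^{1/2}$ lattice points, so one
normally takes $l$ as small as possible. We take instead a large $l$, whose
conductor shares a factor $\id m$ with that of $D$. Each point contributing to
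$S(l,D)$ is then divisible by $\id m$ in exactly one neighbour, in Kneser's sense
\cite{Kneser}, of its lattice. Grouping the terms accordingly leaves a much
shorter sum. It carries a new weight function, which depends only on a binary
quadratic form modulo $\id m$ and can be tabulated by fast convolution.

\begin{mainthm}\label{thm:sum}
Let $l$ be admissible, let $D$ be of type $\gamma$, and let $\id m$ divide both
$\cond l$ and $\cond D$. Then $S(l,D)$ can be computed exactly in time
\[
 \ll(\size l\,\size D)^{\epsilon}
 \left(\frac{(\size l\,\size D)^{1/2}}{\norm(\id m)}+\norm(\id m)^2\right).
\]
\end{mainthm}

To deduce Theorem~\ref{thm:main} we need an admissible $l$ with
$\id m\mid\cond l$, with $\size l\ll\norm(\id m)$ and with $\LL(l)\neq0$. We get
it from a $2$-adic measure built out of the same short sums. The argument that
extracts nonzero values from such a measure is due to Kriz and Nordentoft
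\cite{KN}, who work with modular symbols over $\Q$.

\bigskip

Sect.~\ref{sect:theta} recalls the formula of \cite{ST}. We shorten the sum in
Sect.~\ref{sect:formula} and prove Theorem~\ref{thm:sum} in
Sect.~\ref{sect:algorithm}. The parameter $l$ is constructed in
Sect.~\ref{sect:auxiliary}, which ends with the proof of
Theorem~\ref{thm:main}. Sect.~\ref{sect:Q} treats elliptic curves over $\Q$, and
Sect.~\ref{sect:example} contains an example.

\subsection{Notation summary}

We write $\OO$ for the ring of integers of $F$, and $n=[F:\Q]$. For a prime $v$
we fix a uniformizer $\varpi_v$. If $v$ is odd, $\eta_v$ is the quadratic
character of $\OO/v$, with $\eta_v(0)=0$, and
$\eta_{\id m}=\prod_{v\mid\id m}\eta_v$. A hat denotes finite adeles, and $\norm$
denotes both absolute and reduced norms. The symbol $\kro Dv$ is $1$, $-1$ or
$0$ according as $v$ is split, inert or ramified in $F(\sqrt D)$; at a real
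place it is the sign of $D$. We put $D^{\mbk}=\prod_{v\mid\infty}D_v^{k_v}$.

The data $F$, $g$, $\gamma$ are fixed. Algorithms and implied constants may
depend on them, and implied constants also on $\epsilon$. Our algorithms use
random choices but always return the correct answer, and \emph{time} means the
expected number of bit operations. A square class $D$ is given by a
representative with $O(\log2\size D)$ bits. An integer $T$ can be factored in
time $O(T^\epsilon)$ \cite{Dixon}. Given the necessary factorizations, ideal
arithmetic in a fixed number field and the search for shortest vectors in fixed
dimension take polynomial time.

\section{Quaternionic modular forms and theta series}\label{sect:theta}

The material in this section is taken from \cite[Sects.~3--6]{ST}.

Fix a totally definite quaternion algebra $B/F$ and an order $R\subseteq B$ of
discriminant $\id N$ whose Eichler invariants $e(R_v)$, for $v\mid\id N$, are
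nonzero. Put $e(R_v)=-1$ at the infinite places. We say that $l\in F^\times$ is
\emph{admissible} if $\kro lv=\gamma(v)e(R_v)$ for $v\in\Sigma_{\id N}$ and
$\chi^l$ is unramified at the even primes. In that case $\cond l$ is square-free
and prime to $2\id N$.

Let $W=B/F$, with the quadratic form $\Delta(y)=(y-\overline y)^2$, and let
$L=R/\OO$. For $x\in\hatx B$ let $R_x=B\cap x^{-1}\widehat Rx$, let
$L_x=R_x/\OO$ and let $t_x=[R_x^\times:\OO^\times]$. We fix representatives $x$
for the finite set $\cl(R)=\hatx R\backslash\hatx B/B^\times$, each having
$x_v=1$ for almost all $v$.

The Jacquet--Langlands correspondence attaches to $g$ a function $\varphi$ on
$\hatx B/\hatx F$, whose values are harmonic polynomials on $W$, homogeneous of
degree $\mbk$. It satisfies
\begin{equation}\label{eqn:phi}
 \varphi(rx\beta)(y)=\varphi(x)(\beta y\beta^{-1})
 \qquad\forall\,r\in\hatx R,\ \beta\in B^\times .
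\end{equation}
We scale $\varphi$ so that these polynomials, written in a $\Q$-basis of $W$,
have coefficients in a number field $E$. We take $E$ stable under complex
conjugation and large enough to contain the conjugates of $F$, the eigenvalues
of $g$, and the values of the weight functions below.

For $v\nmid2\id N$ we identify $R_v$ with $M_2(\OO_v)$. Let $H_v$ be the set of
elements of $R_v$ whose norm has valuation one. For $u\in\PP^1(\OO/v)$ choose
$\kappa_u\in\SL_2(\OO_v)$ with top row lifting $u$, and let
\[
 h_u=\smat{1&0\\0&\varpi_v}\kappa_u .
\]
These elements represent $R_v^\times\backslash H_v$. Hence
\begin{equation}\label{eqn:hecke}
 \sum_{u\in\PP^1(\OO/v)}\varphi(h_ux)=a_v\,\varphi(x)\qquad\forall\,x\in\hatx B,
\end{equation}
where $a_v$ is the Hecke eigenvalue of $g$ up to a power of $\norm(v)$. For
$\id m$ square-free and prime to $2\id N$, and $u=(u_v)\in\PP^1(\OO/\id m)$, we
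put $h_u=\prod_{v\mid\id m}h_{u_v}$.

\subsection{Weight functions}

Given an admissible $l$, the weight function is a product $w=\prod_vw_v$ on
$\widehat W$, where $w_v$ is supported on $L_v$. If $v\mid\cond l$ and
$Y=\smat{a&b\\c&d}\in L_v$, then
\begin{equation}\label{eqn:w}
 w_v(Y)=
 \begin{cases}
  0&\text{if $\varpi_v\nmid\Delta(Y)$,}\\
  \eta_v(-b)&\text{if $\varpi_v\mid\Delta(Y)$ and $\varpi_v\nmid b$,}\\
  \eta_v(c)&\text{if $\varpi_v\mid\Delta(Y)$ and $\varpi_v\mid b$.}
 \end{cases}
\end{equation}
This is the function of type I of \cite{ST} for the base point
$\smat{0&0\\1&0}$. It vanishes on $\varpi_vL_v$. If $v\mid\id N$, then $w_v$ is
a fixed locally constant function, independent of $l$, whose nonzero values are
roots of unity. At the other primes $w_v$ is the characteristic function of
$L_v$.

\subsection{Central values}

Let $D$ be of type $\gamma$, and choose $\xi\in\hatx F$ such that $lD\xi^2$
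generates $\cond l\cond D$. The function
\[
 \Phi(x,y)=\chi^l(\norm x)\,w(\xi\,xyx^{-1})\,\varphi(x)(y),
 \qquad x\in\hatx B,\ y\in W,
\]
satisfies $\Phi(rx\beta,\beta^{-1}y\beta)=\Phi(x,y)$ for $r\in\hatx R$ and
$\beta\in B^\times$. We define
\begin{equation}\label{eqn:S}
 S(l,D)=\sum_{x\in\cl(R)}\frac1{t_x}
 \sum_{\substack{y\in W\\ \Delta(y)=lD}}\Phi(x,y)\quad\in E .
\end{equation}
Another choice of $\xi$ multiplies this by a root of unity. Up to a normalizing
factor it is the $D$-th Fourier coefficient of the theta series attached to
$\varphi$ and $l$ \cite[Prop.~5.1]{ST}. In these terms the second theorem in the
introduction of \cite{ST} reads as follows.

\begin{thm}[Sirolli--Tornar\'ia]\label{thm:ST}
There is a constant $C>0$ such that
\[
 \LL(l)\,\LL(D)=C\,2^{\omega(D,\id N)}\,\frac{|S(l,D)|^2}{|(lD)^{\mbk}|}
\]
for every admissible $l$ and every $D$ of type $\gamma$. Here $\omega(D,\id N)$
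is the number of primes dividing both $\cond D$ and $\id N$.
\end{thm}

It is essential for us that $\cond l$ and $\cond D$ need not be coprime here.
We will also use a theorem of Waldspurger.

\begin{thm}[{\cite[Thm.~4]{W91}}]\label{thm:W}
Suppose that $g\otimes\chi^d$ has root number $+1$, and let $\Sigma$ be a finite
set of places. Then $\LL(de)\neq0$ for some $e\in F^\times$ which is a square at
every place of $\Sigma$.
\end{thm}

Twists by admissible parameters have root number $+1$ \cite[Sect.~6]{ST}. So we
can fix an admissible $l_0$ with $\LL(l_0)\neq0$.

\section{The main formula}\label{sect:formula}

Let $l$, $D$ and $\id m$ be as in Theorem~\ref{thm:sum}. Let $\mu$ be the idele
with components $\varpi_v$ at $v\mid\id m$ and $1$ elsewhere, and put
$\xi'=\xi/\mu$. Then $lD\xi'^2$ generates
\[
 \id d=\cond l\,\cond D\,\id m^{-2}.
\]
The primes dividing $\id m$ are odd, so they divide each conductor exactly once,
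and $\id d$ is prime to $\id m$.

To $Y=\smat{a&b\\c&d}\in L_v$ we attach the binary quadratic form
\[
 Q_Y(u_1,u_2)=-b\,u_1^2+(a-d)\,u_1u_2+c\,u_2^2,
\]
whose discriminant is $\Delta(Y)$.

\begin{lemma}\label{lem:local}
Let $v\mid\id m$, and let $Y\in W_v$ satisfy $\Delta(Y)\in\OO_v^\times$.
\begin{enumerate}[label=(\alph*)]
\item If $w_v(\varpi_vY)\neq0$, there is exactly one coset
$hR_v^\times\subseteq H_v$ such that $h^{-1}Yh\in L_v$.
\item If $Y\in L_v$, then $w_v(\varpi_v\,h_uYh_u^{-1})=\eta_v(Q_Y(u))$ for every
$u\in\PP^1(\OO/v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varpi=\varpi_v$. As $v$ is odd, we can identify $W_v$ with the matrices
of trace zero, and $L_v$ with the integral ones.

In (a) the matrix $Z=\varpi Y$ lies in $L_v\smallsetminus\varpi L_v$, and
$Z^2=\varpi^2\Delta(Y)/4$. So $Z$ is nonzero and nilpotent modulo $\varpi$. The
cosets $hR_v^\times$ correspond to the lattices $\Lambda=h\OO_v^2$ lying strictly
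between $\varpi\OO_v^2$ and $\OO_v^2$, and the condition on $h$ is
$Z\Lambda\subseteq\varpi\Lambda$. It forces $\Lambda/\varpi\OO_v^2$ to be the
kernel of $Z$ modulo $\varpi$, which proves uniqueness. The lattice
$\Lambda=Z\OO_v^2+\varpi\OO_v^2$ satisfies
$Z\Lambda=\varpi^2\OO_v^2+\varpi Z\OO_v^2=\varpi\Lambda$, which proves
existence.

For (b), write $\kappa_uY\kappa_u^{-1}=\smat{a'&b'\\c'&d'}$. If $(u_1,u_2)$ is
the top row of $\kappa_u$, the second column of $\kappa_u^{-1}$ has entries
$-u_2$ and $u_1$. Hence $b'=-Q_Y(u_1,u_2)$. Moreover
\[
 \varpi\,h_uYh_u^{-1}=
 \begin{pmatrix}\varpi a'&b'\\ \varpi^2c'&\varpi d'\end{pmatrix}.
\]
By \eqref{eqn:w} the weight of this matrix is $\eta_v(-b')$, whether or not
$\varpi$ divides $b'$.
\end{proof}

For $x\in\hatx B$ and a binary quadratic form $Q$ over $\OO/\id m$ we define the
polynomial
\begin{equation}\label{eqn:table}
 \cW_x(Q)=\sum_{u\in\PP^1(\OO/\id m)}\eta_{\id m}(Q(u))\,\varphi(h_ux).
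\end{equation}
We also write $w^{\id m}=\prod_{v\nmid\id m}w_v$.

\begin{prop}\label{prop:formula}
We have
\[
 S(l,D)=\chi^l(\mu)\sum_{x\in\cl(R)}\frac{\chi^l(\norm x)}{t_x}
 \sum_{y}w^{\id m}(Y)\;\cW_x(Q_Y\bmod\id m)(y),
\]
where $Y=\xi'\,xyx^{-1}$, and $y$ runs over the elements of $W$ with
$\Delta(y)=lD$ and $Y\in\widehat L$.
\end{prop}

\begin{proof}
The group $B^\times/\OO^\times$ is discrete and cocompact in
$\hatx B/\hatx\OO$. Let $\mathcal X$ be the quotient, with the left invariant
measure induced by the Haar measure that gives $\hatx R/\hatx\OO$ volume one.
The $\hatx R$-orbit of $x$ in $\mathcal X$ has volume $1/t_x$, so
\[
 S(l,D)=\int_{\mathcal X}\ \sum_{\Delta(y)=lD}\Phi(x,y)\,dx .
\]
Let $I(x,y)$ be $1$ if $\xi'xyx^{-1}$ lies in $L_v$ for every $v\mid\id m$, and
$0$ otherwise. Give $H=\prod_{v\mid\id m}H_v$ the restriction of the Haar measure
for which $\prod_{v\mid\id m}R_v^\times$ has volume one. This measure is
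invariant on both sides.

Suppose that $\Delta(y)=lD$ and $\Phi(x,y)\neq0$. Since $\id d$ is prime to
$\id m$, Lemma~\ref{lem:local}~(a) applies to $\xi'xyx^{-1}$ at each
$v\mid\id m$, and gives $\int_HI(h^{-1}x,y)\,dh=1$. We insert this factor,
interchange the integrals and replace $x$ by $hx$. The result is
\begin{align*}
 S(l,D)
 &=\int_{\mathcal X}\ \sum_{\Delta(y)=lD}I(x,y)\int_H\Phi(hx,y)\,dh\,dx\\
 &=\sum_{x\in\cl(R)}\frac1{t_x}\sum_{\Delta(y)=lD}I(x,y)
 \sum_{u\in\PP^1(\OO/\id m)}\Phi(h_ux,y).
\end{align*}
Now $\norm h_u=\mu$, and away from $\id m$ we have $h_u=1$ and $\xi=\xi'$. So
when $I(x,y)=1$, Lemma~\ref{lem:local}~(b) gives
\[
 \Phi(h_ux,y)=\chi^l(\mu)\,\chi^l(\norm x)\,w^{\id m}(Y)\,
 \eta_{\id m}(Q_Y(u))\,\varphi(h_ux)(y).
\]
Summing over $u$ completes the proof.
\end{proof}

\section{The algorithm}\label{sect:algorithm}

To evaluate the formula in Proposition~\ref{prop:formula} we have to list the
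vectors $y$ and to tabulate $\cW_x$. The first task is standard.

\begin{lemma}\label{lem:list}
Fix an $\OO$-lattice $\Lambda\subseteq W$. Let $T\ge1$, and let $d\in F^\times$
have bounded denominator and all its conjugates $O(T^{1/n})$. Then there are
$O(T^{1/2+\epsilon})$ vectors $y\in\Lambda$ with $\Delta(y)=d$, and they can be
listed in time $O(T^{1/2+\epsilon})$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\Lambda\subseteq\OO^3$ and
$\Delta=-c\,(y_1^2+ay_2^2+by_3^2)$, with $a,b\in\OO$ and $c\in F$ totally
positive. There are $O(T^{1/2})$ possibilities for $y_3$. For each of them,
$z=y_1+y_2\sqrt{-a}$ is an integer of the fixed CM field $F(\sqrt{-a})$, with
$z\overline z$ equal to $\nu=-d/c-by_3^2$. We may assume that $\nu$ is integral
and totally positive. Factor $\nu$, and list the $O(T^\epsilon)$ integral ideals
of relative norm $\nu\OO$. On the nonzero elements of such an ideal we have
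$\tr_{F/\Q}(z\overline z/\nu)\ge n$, with equality exactly when
$z\overline z=\nu$, by the inequality of arithmetic and geometric means. So the
solutions are among the shortest vectors of $O(T^\epsilon)$ lattices of rank
$2n$.
\end{proof}

\begin{lemma}\label{lem:table}
Let $d\in(\OO/\id m)^\times$ and $x\in\cl(R)$. The polynomials $\cW_x(Q)$, for
all forms $Q$ over $\OO/\id m$ of discriminant $d$, can be computed in total
time $O(\norm(\id m)^{2+\epsilon})$.
\end{lemma}

\begin{proof}
We first compute the $O(\norm(\id m)^{1+\epsilon})$ values $\varphi(h_ux)$. By
\eqref{eqn:phi} it suffices to find $x'\in\cl(R)$ and $\beta\in B^\times$ with
$h_ux\in\hatx Rx'\beta$. This says that $\beta$ lies in the lattice
$B\cap x'^{-1}\widehat Rh_ux$ and that $\norm\beta$ generates its reduced norm.
That ideal has a bounded number of totally positive generators $\nu$ modulo
squares of units. For each of them we look for $\beta$ among the shortest vectors
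for the form $\tr_{F/\Q}(\norm(\beta)/\nu)$, as in \cite{KV}. This takes
polynomial time. The coefficients of the polynomials $\varphi(h_ux)$ have a
common denominator and numerators of $O(\log2\norm(\id m))$ bits. Taking
coordinates, we are reduced to applying the transform \eqref{eqn:table} to a
bounded number of functions with integer values.

Suppose that $\id m=v$ is prime, and let $q=\norm(v)$. There are at most $q^2+q$
forms of discriminant $d$. At most $2q$ of them have $Q(1,0)=0$, and for these we
sum directly. The others are parametrized by $a\in(\OO/v)^\times$ and
$s\in\OO/v$, through
\[
 Q(1,0)=a,\qquad Q(t,1)=a\bigl((t+s)^2-d/4a^2\bigr).
\]
For a function $f$ on $\PP^1(\OO/v)$ we then have
\[
 \sum_u\eta_v(Q(u))f(u)=\eta_v(a)\Bigl(f(\infty)+
 \sum_{t\in\OO/v}\eta_v\bigl((t+s)^2-d/4a^2\bigr)f(t)\Bigr).
\]
For fixed $a$ the last sum, as a function of $s$, is a convolution on the
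additive group of $\OO/v$. This group has rank at most $n$, so the convolution
reduces to one multiplication of integers and takes quasi-linear time. The whole
transform therefore takes time $q^2$ up to logarithmic factors.

For general $\id m$ the transform is the tensor product of the transforms at the
primes $v\mid\id m$. We apply these one after another. The one at $v$ is applied
at most $\prod_{v'\mid\id m/v}(\norm(v')^2+\norm(v'))$ times. The total cost is
$O(\norm(\id m)^{2+\epsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We factor $l$ and $D$, compute $\xi$, and compute the identifications
$R/vR\simeq M_2(\OO/v)$ for $v\mid\cond l$. The last step amounts to finding
points on conics over finite fields.

Let $\id c$ be the ideal generated by $\xi'$. The vectors in
Proposition~\ref{prop:formula} are those $y\in\id c^{-1}L_x$ with $\Delta(y)=lD$.
Write $\id c=\theta\,\id c_0$, where $\theta\in F^\times$ and $\id c_0$ belongs
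to a fixed set of representatives for the class group of $F$. Then
$\theta^2lD\,\id c_0^2=\id d$. After multiplying $\theta$ by a unit, all the
conjugates of $\theta^2lD$ are $O(\norm(\id d)^{1/n})$. The vectors $\theta y$
lie in one of finitely many fixed lattices $\id c_0^{-1}L_x$. So
Lemma~\ref{lem:list} lists them in time $O(\norm(\id d)^{1/2+\epsilon})$.

All the forms $Q_Y$ have the same discriminant $lD\xi'^2$, which is a unit modulo
$\id m$. We build the tables of Lemma~\ref{lem:table} for this discriminant.
Each term in Proposition~\ref{prop:formula} then costs one table lookup and a
number of operations polynomial in $\log(2\size l\,\size D)$. Since
$\norm(\id d)^{1/2}=(\size l\,\size D)^{1/2}/\norm(\id m)$, the theorem follows.
\end{proof}

\section{The auxiliary parameter}\label{sect:auxiliary}

In this section we assume \ref{hyp:H2}, and we extend $\id p$ to a prime of $E$.

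Let $\Sigma_1$ be a finite set of places that contains $\Sigma_{\id N}$, the
primes dividing $2\cond{l_0}$, and every $v$ at which some representative
$x\in\cl(R)$ has $x_v\neq1$. Fix a prime $v_0\notin\Sigma_1$. By weak
approximation and Theorem~\ref{thm:W} there is $D_0$ of type $\gamma$ with
$\val_{v_0}(D_0)$ odd and $\LL(D_0)\neq0$. Let $\Sigma_0$ be the union of
$\Sigma_1$ and the set of primes dividing $\cond{D_0}$.

\begin{lemma}\label{lem:primes}
There is a set $\cP_0$ of primes outside $\Sigma_0$, defined by a Chebotarev
condition and of positive density, such that each $v\in\cP_0$ has the following
properties.
\begin{enumerate}[label=(\alph*)]
\item The eigenvalue $a_v$ is a $\id p$-adic unit.
\item There is $e_v\in F^\times$ with $\cond{e_v}=v$ which is a square at every
place of $\Sigma_0\smallsetminus\{v_0\}$.
\item The element $l_0D_0$ is not a square in $F_v$.
\end{enumerate}
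\end{lemma}

\begin{proof}
Let $M/F$ be the largest abelian extension of exponent two that is unramified
outside $\Sigma_0$. It is finite, and $\Gal(M/F)$ is the quotient of the idele
group by $F^\times$, the squares, and $\prod_{v\notin\Sigma_0}\OO_v^\times$. Let
$\zeta$ be an idele which is a nonsquare unit at $v_0$ and is $1$ elsewhere. Let
$\cP_0$ be the set of $v\notin\Sigma_0$ that satisfy (a) and whose Frobenius in
$\Gal(M/F)$ is the image of $\zeta$.

Let $\overline\rho$ be the Galois representation of $g$ modulo $\id p$
\cite{Taylor}. It is unramified outside $2\id N$, and (a) says that its trace at
the Frobenius of $v$ is nonzero. By \ref{hyp:H2} there is $\tau$ with
$\tr\overline\rho(\tau)\neq0$. Let $\iota$ be an element of an inertia group at
$v_0$ with the same image as $\zeta$ in $\Gal(M/F)$. Then $\tau^2\iota$ also has
this image. Since the characteristic is two,
\[
 \tr\overline\rho(\tau^2\iota)=\tr\overline\rho(\tau^2)
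 =(\tr\overline\rho(\tau))^2\neq0 .
\]
So $\cP_0$ has positive density, by Chebotarev's theorem.

For $v\in\cP_0$ the idele $\varpi_v\zeta$ is the product of some
$e_v\in F^\times$, a square, and a unit supported outside $\Sigma_0$. This $e_v$
satisfies (b), and at $v_0$ it lies in the square class of a nonsquare unit. The
Hilbert symbol $(e_v,l_0D_0)$ is therefore $-1$ at $v_0$, where $l_0D_0$ has odd
valuation, and it is $1$ at every place other than $v_0$ and $v$. By reciprocity
it is $-1$ at $v$, which proves (c).
\end{proof}

For a square-free product $\id m$ of primes in $\cP_0$ put
$e_{\id m}=\prod_{v\mid\id m}e_v$. Then $l_0e_{\id m}$ is admissible, with
conductor $\cond{l_0}\id m$, and $D_0e_{\id m}$ has type $\gamma$, with conductor
$\cond{D_0}\id m$.

\begin{prop}\label{prop:nonvanishing}
There is a square-free product $\id n_0$ of primes in $\cP_0$ with the following
property. If $\id m$ is a square-free product of primes in $\cP_0$ and is prime
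to $\id n_0$, then $\LL(l_0e_{\id m}e_{\id r})\neq0$ for some
$\id r\mid\id n_0$.
\end{prop}

\begin{proof}
Let $\xi_0$ be the idele used to define $S(l_0,D_0)$. Let $(x_j,y_j)$ run over
the finitely many pairs with $x_j\in\cl(R)$, with $\Delta(y_j)=l_0D_0$, and with
$Y_j=\xi_0\,x_jy_jx_j^{-1}\in\widehat L$. Write
\[
 S(l_0,D_0)=\sum_jc_j\,\varphi(x_j)(y_j),
 \qquad c_j=t_{x_j}^{-1}\,\chi^{l_0}(\norm x_j)\,w(Y_j),
\]
where $w$ is the weight function of $l_0$. Put $Q_j=Q_{Y_j}$.

Let $\id m$ be any square-free product of primes in $\cP_0$, and let
$e=e_{\id m}$. We apply Proposition~\ref{prop:formula} to $l=l_0e$ and $D=D_0e$,
taking $\xi=\mu\xi_0/e$. The vectors that occur are $y=ey_j$, with $Y=Y_j$. The
weights away from $\id m$ are those of $l_0$. Also $\chi^e(\norm x_j)=1$, because
$e$ is a square at every place where $x_j$ is nontrivial. Hence
\begin{equation}\label{eqn:Se}
 S(l_0e,D_0e)=\pm\,e^{\mbk}\sum_jc_j\sum_{u\in\PP^1(\OO/\id m)}
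 \eta_{\id m}(Q_j(u))\,\varphi(h_ux_j)(y_j).
\end{equation}

By Lemma~\ref{lem:primes}~(c) the forms $Q_j$ are anisotropic modulo every
$v\in\cP_0$, so that $\eta_v(Q_j(u))=\pm1$. Let $G=\{\pm1\}^{\cP_0}$. For a
function $f:G\to\Q$ that depends only on the coordinates $v\mid\id n$, define
\[
 \nu(f)=\Bigl(\prod_{v\mid\id n}a_v^{-1}\Bigr)\sum_jc_j
 \sum_{u\in\PP^1(\OO/\id n)}
 f\Bigl(\bigl(\eta_v(Q_j(u))\bigr)_{v\mid\id n}\Bigr)\,\varphi(h_ux_j)(y_j).
\]
By \eqref{eqn:hecke} this does not change when $\id n$ is enlarged. So $\nu$ is a
finitely additive $E$-valued measure on the compact open subsets of $G$. Let
$\psi_{\id m}$ be the character of $G$ given by the product of the coordinates
$v\mid\id m$. By \eqref{eqn:Se} and Theorem~\ref{thm:ST},
\begin{equation}\label{eqn:interp}
 \nu(\psi_{\id m})\neq0\quad\Longrightarrow\quad\LL(l_0e_{\id m})\neq0 .
\end{equation}
The same theorem shows that $\nu(G)=S(l_0,D_0)\neq0$.

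We claim that $\nu$ is $\id p$-adically bounded. Write $h_ux_j=rx\beta$, with
$r\in\hatx R$, $x\in\cl(R)$ and $\beta\in B^\times$. Then
$\varphi(h_ux_j)(y_j)=\varphi(x)(\beta y_j\beta^{-1})$. At the even primes
$h_u=1$, so there $\beta=x^{-1}r^{-1}x_j$. Thus $\beta y_j\beta^{-1}$ lies in a
fixed compact subset of $W\otimes_\Q\Q_2$, on which the finitely many polynomials
$\varphi(x)$ are bounded. Since the $a_v$ are units, the claim follows.

We finish as in \cite{KN}. Choose a compact open set $U\subseteq G$ for which the
$\id p$-adic valuation of $\nu(U)$ is least. It depends on finitely many
coordinates; let $\id n_0$ be the product of the corresponding primes. For
$\id m$ prime to $\id n_0$ we have
\[
 \nu(\mathbf 1_U\,\psi_{\id m})
 =\nu(U)-2\,\nu\bigl(U\cap\{\psi_{\id m}=-1\}\bigr)\neq0,
\]
because the second term has larger valuation than the first. The function
$\mathbf 1_U$ is a linear combination of the characters $\psi_{\id r}$ with
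$\id r\mid\id n_0$. So $\nu(\psi_{\id{mr}})\neq0$ for one such $\id r$, and
\eqref{eqn:interp} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cP$ be the set of primes in $\cP_0$ that do not divide $\id n_0$. Given
$D$, we factor $\cond D$ and find the best $\id m$. Only divisors of norm
$O(\size D^{1/4})$ can improve on $\id m=\OO$. Membership of $v$ in $\cP$ is
decided in time $O(\norm(v)^{1+\epsilon})$, computing $a_v$ from
\eqref{eqn:hecke}. The element $e_v$ is found in polynomial time by writing $v$,
in a fixed ray class group, as a principal ideal times a square. All this is
within the stated bound, which is always $\gg\size D^{2/5}$.

For each $\id r\mid\id n_0$ let $l=l_0e_{\id m}e_{\id r}$, so that
$\size l\asymp\norm(\id m)$. We compute $S(l,D_0)$ by Theorem~\ref{thm:sum}, with
trivial common factor, in time $O(\norm(\id m)^{1/2+\epsilon})$. By
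Proposition~\ref{prop:nonvanishing} and Theorem~\ref{thm:ST} one of these sums is
nonzero. For that $l$, Theorem~\ref{thm:ST} gives
\begin{equation}\label{eqn:ratio}
 \frac{\LL(D)}{\LL(D_0)}
 =2^{\omega(D,\id N)-\omega(D_0,\id N)}\,\bigl|(D_0/D)^{\mbk}\bigr|\,
 \left|\frac{S(l,D)}{S(l,D_0)}\right|^2 .
\end{equation}
We compute $S(l,D)$ by Theorem~\ref{thm:sum} with common factor $\id m$. As
$\size l\asymp\norm(\id m)$, this takes the time claimed.

It remains to count. The number of characters of type $\gamma$ with
$\size D\le X$ is $\asymp X$ \cite{DW}. Each ideal is the conductor of $O(1)$
quadratic characters, since the product of two of them is unramified at the odd
primes. By Chebotarev's theorem, the sum of $1/\norm(v)$ over $v\in\cP$ with
$X^a\le\norm(v)\le X^b$ tends to $\alpha\log(b/a)$.

For (a) we may assume $\epsilon<1/10$. Take $v\in\cP$ with
$X^{1/5-\epsilon}\le\norm(v)\le X^{1/5}$. There are $\gg X/\norm(v)$ characters
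$\chi^{D'}$ of type $\gamma$ that are unramified at $v$ and have
$\size{D'}\le X/\norm(v)$. Each gives $D=e_vD'$ of type $\gamma$ with
$\size D\le X$, and the choice $\id m=v$ gives time $O(X^{2/5+\epsilon})$. A
character arises from $O(1)$ primes $v$. Summing over $v$ gives
$\gg_\epsilon X$ characters.

For (b), if $\cond D$ has a prime factor $v\in\cP$ with
$X^{3\delta}\le\norm(v)\le X^{1/5}$, the time is
$O(X^{1/2-3\delta/2+\epsilon})$. By the upper bound sieve, the number of ideals
of norm at most $X$ with no such factor is $O(\delta^\alpha X)$.
\end{proof}

\begin{rmk}
The proof gives no bound for $\id n_0$, but the algorithm does not need one. It
can try the products $\id r$ in order of increasing norm until $S(l,D_0)\neq0$.
\end{rmk}

\section{The rational case}\label{sect:Q}

Let $F=\Q$, and let $g$ correspond to an elliptic curve $A$ whose conductor $N$
is not a square. We take $D$ to be a fundamental discriminant, so that
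$\LL(D)=|D|^{1/2}L(A^D,1)$. When this is nonzero, the analytic order of the
Tate--Shafarevich group of the twist $A^D$ is $\LL(D)/\LL(D_0)$ times a fixed
constant and a rational factor. That factor is determined by the torsion, the
Tamagawa numbers and the minimal model of $A^D$, and it is computed in polynomial
time once $D$ is factored.

Here Proposition~\ref{prop:nonvanishing} can be replaced by Goldfeld's
conjecture, in the following form:
\begin{equation}\label{eqn:goldfeld}
 \text{the twists of $A$ of analytic rank at least two have density zero.}
\end{equation}
A proof is given in the preprint \cite{OpenAI}, building on the work of Smith
\cite{Smith}; see also \cite{BT}. Since these works are recent we keep
\eqref{eqn:goldfeld} as an explicit hypothesis. It is not used elsewhere in this
article.

\begin{thm}\label{thm:Q}
Assume \eqref{eqn:goldfeld}, but not \ref{hyp:H2}. There is an algorithm which,
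given $D$ of type $\gamma$, decides whether $L(A^D,1)=0$ and otherwise returns
the analytic order of the Tate--Shafarevich group of $A^D$. Among the $D$ of type
$\gamma$ with $|D|\le X$, for large $X$, it takes time $O(X^{2/5+\epsilon})$ for
a positive proportion, and time $O(X^{1/2-\delta})$ outside a proportion
$O(\delta^{1/2})$, for every small $\delta>0$.
\end{thm}

\begin{proof}
Fix any $D_0$ of type $\gamma$ with $\LL(D_0)\neq0$. Admissibility depends only
on square classes at the places dividing $2N\infty$. So to each positive
square-free $m$ prime to $2N$ we can attach an admissible $l(m)=md$, where $d$
lies in a fixed finite set; we take $l(1)=l_0$. Call $m$ \emph{good} if
$\LL(l(m))\neq0$. This is tested in time $O(m^{1/2+\epsilon})$ by computing
$S(l(m),D_0)$. The root numbers are $+1$, so by \eqref{eqn:goldfeld} the $m$ that
are not good have density zero.

If a good $m$ divides $D$, then the conductors of $\chi^{l(m)}$ and $\chi^D$ have
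a common factor of size $\asymp m$. So Theorem~\ref{thm:sum} and
\eqref{eqn:ratio} give $\LL(D)/\LL(D_0)$ in time
$O(((|D|/m)^{1/2}+m^2)|D|^\epsilon)$. The algorithm uses the best good divisor
$m\le|D|^{1/4}$; larger divisors cannot improve the order of this bound.

For $0<\theta\le1/5$ let $m(D)$ be the product of the primes $p\le X^\theta$ that
divide $D$ and do not divide $2N$. By the upper bound sieve, a given
$m\le X^{1/5}$ equals $m(D)$ for $O(X/(m\,\theta\log X))$ discriminants
$|D|\le X$. Hence only $o(X)$ discriminants have $m(D)\le X^{1/5}$ and $m(D)$ not
good. The same bound shows that $O(\theta X)$ discriminants have
$m(D)\le X^{\theta^2}$. Since $\sum_{|D|\le X}\log m(D)\ll\theta X\log X$, only
$O(\theta X)$ have $m(D)>X^{1/5}$. Taking $\theta^2=3\delta$ proves the second
claim.

For the first claim take $\theta=1/5$. Consider $D=\pm mp$, where
$X^{1/5-\epsilon}\le m\le X^{1/5}$ is square-free and prime to $2N$, and $p$ is a
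prime with $X^{1/5}<p\le X/m$. For a suitable sign and a suitable class of $p$
modulo $8N$ this is a fundamental discriminant of type $\gamma$, with $m(D)=m$.
There are $\gg\sum_mX/(m\log X)\gg_\epsilon X$ such discriminants, and $m(D)$ is
good for all but $o(X)$ of them.
\end{proof}

\section{An example of level \texorpdfstring{$11$}{11}}\label{sect:example}

Let $g$ be the newform of weight $2$ and level $11$, and let
$\gamma(\infty)=\gamma(11)=-1$. Then $R$ is a maximal order in the algebra
ramified at $11$ and $\infty$. It has two ideal classes $x_1,x_2$, with
\[
 t_{x_1}=2,\quad t_{x_2}=3,\qquad\varphi(x_1)=2,\quad\varphi(x_2)=-3 .
\]
The discriminants $-3$ and $-15$ have type $\gamma$, and $l=5$ is admissible.

By definition $S(5,-15)$ is a sum over vectors with $\Delta(y)=-75$. With
$\id m=5$, Proposition~\ref{prop:formula} replaces them by five times the vectors
with $\Delta=-3$. There are none of these in $L_{x_1}$, and two opposite ones in
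$L_{x_2}$. Since $a_5=1$, equation \eqref{eqn:hecke} shows that three of the six
values $\varphi(h_ux_2)$ are $2$ and three are $-3$. A form $Q$ of discriminant
$-3$ is anisotropic modulo $5$, so $\eta_5(Q(u))$ takes each sign three times.
The group $R_{x_2}^\times/\{\pm1\}$ has two orbits on the six points $u$, and
both functions are constant on each orbit. Hence
\[
 \cW_{x_2}(Q)=\pm(3\cdot2+3\cdot3)=\pm15,
 \qquad S(5,-15)=\pm\tfrac13\cdot2\cdot15=\pm10 .
\]
There are four vectors with $\Delta=-15$ in $L_{x_1}$ and six in $L_{x_2}$, and
the two lattices carry opposite weights. So
$S(5,-3)=\pm(\tfrac12\cdot4\cdot2+\tfrac13\cdot6\cdot3)=\pm10$. By
\eqref{eqn:ratio} we get $\LL(-15)=\LL(-3)$. This agrees with the coefficients
of the weight $3/2$ form $q^3-q^4-q^{11}-q^{12}+q^{15}+\cdots$ attached to $g$ in
\cite{Gross}.

\begin{thebibliography}{MRVT}

\bibitem[BT]{BT}
A.~Burungale and Y.~Tian,
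\emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem},
arXiv:2611.11566.

\bibitem[DW]{DW}
B.~Datskovsky and D.~J. Wright,
\emph{Density of discriminants of cubic extensions},
J. Reine Angew. Math. \textbf{386} (1988), 116--138.

\bibitem[Di]{Dixon}
J.~D. Dixon,
\emph{Asymptotically fast factorization of integers},
Math. Comp. \textbf{36} (1981), 255--260.

\bibitem[Gr]{Gross}
B.~H. Gross,
\emph{Heights and the special values of $L$-series},
Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7} (1987), 115--187.

\bibitem[Hi]{Hiary}
G.~A. Hiary,
\emph{Computing Dirichlet character sums to a power-full modulus},
arXiv:1205.4687.

\bibitem[KV]{KV}
M.~Kirschmer and J.~Voight,
\emph{Algorithmic enumeration of ideal classes for quaternion orders},
SIAM J. Comput. \textbf{39} (2010), 1714--1747.

\bibitem[Kn]{Kneser}
M.~Kneser,
\emph{Klassenzahlen definiter quadratischer Formen},
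Arch. Math. \textbf{8} (1957), 241--250.

\bibitem[KN]{KN}
D.~Kriz and A.~C. Nordentoft,
\emph{Horizontal $p$-adic $L$-functions},
arXiv:2310.20678.

\bibitem[MRVT]{MRVT}
Z.~Mao, F.~Rodriguez-Villegas and G.~Tornar\'ia,
\emph{Computation of central value of quadratic twists of modular $L$-functions},
Ranks of elliptic curves and random matrix theory,
London Math. Soc. Lecture Note Ser. \textbf{341} (2007), 273--288.

\bibitem[OA]{OpenAI}
OpenAI,
\emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic
curves}, preprint (2026), \url{github.com/openai/math}.

\bibitem[ST]{ST}
N.~Sirolli and G.~Tornar\'ia,
\emph{Effective construction of Hilbert modular forms of half-integral weight},
arXiv preprint (2021).

\bibitem[Sm]{Smith}
A.~Smith,
\emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture},
preprint (2025).

\bibitem[Ta]{Taylor}
R.~Taylor,
\emph{On Galois representations associated to Hilbert modular forms},
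Invent. Math. \textbf{98} (1989), 265--280.

\bibitem[Vi]{Vishe}
P.~Vishe,
\emph{A fast algorithm to compute $L(1/2,f\times\chi_q)$},
arXiv:1202.6303.

\bibitem[W1]{W81}
J.-L. Waldspurger,
\emph{Sur les coefficients de Fourier des formes modulaires de poids
demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.

\bibitem[W2]{W91}
J.-L. Waldspurger,
\emph{Correspondances de Shimura et quaternions},
Forum Math. \textbf{3} (1991), 219--307.

\end{thebibliography}

\end{document}
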